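\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[british]{babel}
\usepackage{url}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{D}[thm]{Definition}

\title[Torsion anomalous varieties in codimension~$2$]{A direct proof of the elliptic torsion anomalous conjecture in codimension~$2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hubschmid and Viada showed that a subvariety $V$ of codimension $2$ in a power of an elliptic curve has finitely many maximal $V$-torsion anomalous varieties, all of effectively bounded normalized height. We give a short proof of both assertions. Apart from standard facts on abelian varieties and heights, it uses only the arithmetic B\'ezout theorem and Zhang's inequality.
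\end{abstract}

\maketitle

\section{Introduction}

Throughout, varieties are irreducible and defined over $\Qbar\subset\CC$, and subvarieties are closed. Points are algebraic, except in local analytic arguments. In an abelian variety, a \emph{translate} is a coset of an abelian subvariety, and a \emph{torsion variety} is a translate containing a torsion point. We count the ambient variety itself as a torsion variety; this has no effect on the next definition.

The following notion goes back to Bombieri, Masser and Zannier \cite{BMZ}. We take it in the form given by Checcoli, Veneziano and Viada \cite{CVV1}, which includes points.

\begin{D}
Let $V$ be a subvariety of an abelian variety. A \emph{$V$-torsion anomalous} variety is an irreducible component $Y$ of $V\cap B$, for some torsion variety $B$, such that
\[ \codim Y<\codim V+\codim B. \]
It is \emph{maximal} if no other $V$-torsion anomalous variety contains it.
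\end{D}

\begin{con}[Torsion Anomalous Conjecture]\label{con:TAC}
For every subvariety $V$ of an abelian variety, the maximal $V$-torsion anomalous varieties form a finite set.
\end{con}

For hypersurfaces this amounts to the Manin-Mumford Conjecture. In codimension $2$, the toric analogue is proved in \cite{BMZ}, and the case of a power of a CM elliptic curve in \cite{CVV1}. Hubschmid and Viada \cite{HV} removed the CM hypothesis. The purpose of this article is to give a simpler proof of their theorem, which we obtain in the following form.

\begin{thm}\label{th:main}
Let $E$ be an elliptic curve, with or without CM, and let $V\subset E^N$ be a subvariety of codimension $2$. Then the set of maximal $V$-torsion anomalous varieties is finite. The normalized height of each of its members $Y$ satisfies
\[ h(Y)\le c\,(h(V)+\deg V)(\deg V)^{2^{N-1}+2N}, \]
where $c$ is effective and depends only on $E$ and $N$.
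\end{thm}

The proof in \cite{HV} divides the varieties $Y$ into four types. Three of them are settled by earlier theorems: the Manin-Mumford Conjecture, \cite[Theorem 5.1]{CVV1}, and the main results of \cite{CVV2}. The fourth requires Viada's non-density theorem \cite{Viada}. Both \cite{CVV1} and \cite{Viada} depend in turn on Galateau's sharp effective Bogomolov bound \cite{Galateau}.

The finiteness assertion has since been generalized. Barroero and Dill \cite{BD} proved it in codimension $2$ in any abelian variety. They build on the work of Habegger and Pila \cite{HP}, which uses o-minimal point counting, lower bounds for Galois orbits and Ax's theorem. A recent preprint of OpenAI \cite{OA1} gives a proof of Conjecture~\ref{con:TAC} in general, without effective bounds, by means of Ax's theorem, a generalized Vojta inequality, arithmetic bigness and the product theorem. An effective Zilber-Pink theorem for mixed Shimura varieties is announced in \cite{OA2}, a text we have not seen.

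We use none of these results, not even the Manin-Mumford Conjecture. Our argument has three steps, and each applies to all $Y$.

First we bound $\deg Y$. If $Y\subsetneq X\subset V$, we find an invariant differential form whose degeneracy locus on $X$ is proper and contains $Y$. Cutting repeatedly, we descend from $V$ to $Y$. A descent of this shape was used for translates by Bombieri and Zannier \cite{BZ}, and Jacobian rank conditions appear in \cite{BMZ}. Without effectivity, the conclusion is known through Ax's theorem (see \cite{Remond} and \cite[Proposition 6.1]{HP}); for effective bounds in Shimura varieties see \cite{BiD}. In place of functional transcendence we only need that invariant forms are closed.

Next we bound $h(Y)$ by Dirichlet's theorem and the arithmetic B\'ezout theorem. The idea of this step is that of \cite{CVV2} and \cite{HV}; we give a short complete version.

Finally we deduce finiteness. The linear relations satisfied by infinitely many $Y$ converge to relations with real or complex coefficients. These make one sequence of Galois orbits equidistribute for two measures, and the equality of the measures forces some holomorphic functions to be constant. The equidistribution method is due to Szpiro, Ullmo and Zhang \cite{SUZ}, and the comparison of two measures to Ullmo \cite{Ullmo} and Zhang \cite{Zhang98}. Several polarizations on one subvariety are already exploited in \cite{ZhangAdelic}. Real limits of linear relations are combined with equidistribution by DeMarco and Mavraki \cite{DM}, for curves in elliptic schemes, and with a comparison of measures in \cite{OA1}. In our situation the two measures live on the variety itself, and their ratio is computed in one line.

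\section{Preliminaries}

We embed $E$ in $\PP^2$ by a Weierstrass equation, and its powers in projective space by the Segre map. Degrees refer to these embeddings, and $\hat h$ is the N\'eron-Tate height attached to $\mathcal O(1)$. The constants implied by $\ll$ are effective and depend only on $E$ and $N$.

\subsection{Linear forms and abelian subvarieties}\label{subsec:linear}
Let $R=\End(E)\subset\CC$. It is a lattice in the field $F=R\otimes_\ZZ\RR$, which is $\RR$ or $\CC$. The group $\Gamma=E(\Qbar)\otimes_\ZZ\RR$ is an inner product space over $F$ with $|x|^2=\hat h(x)$, and $\hat h(x)=\sum|x_i|^2$ for $x\in E^n$.

We identify every tangent space of $E^n$ with $\CC^n$ by uniformizing coordinates $w_1,\dots,w_n$. A vector $\lambda=(l_1,\dots,l_n)\in F^n$ defines both a function on points and an invariant $1$-form:
\[ \lambda(x)=\sum l_ix_i\in\Gamma,\qquad d\lambda=\sum l_i\,dw_i. \]
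An abelian subvariety $H\subset E^n$ of codimension $s$ is the identity component of the kernel of a surjective homomorphism $(\phi_1,\dots,\phi_s):E^n\to E^s$. We call the linearly independent vectors $\phi_j\in R^n$ \emph{equations} of $H$. The $d\phi_j$ are a basis of the invariant holomorphic $1$-forms vanishing on $H$. Every quotient of $H$ is isogenous to a power of $E$. The Hermitian orthogonal complement of $\Lie H$ is the Lie algebra of an abelian subvariety $H^\perp$. We have $H+H^\perp=E^n$, and $\hat h(x+p)=\hat h(x)+\hat h(p)$ for $x\in H$ and $p\in H^\perp$.

For a subvariety $X\subset E^n$, let $\cl X$ be the smallest torsion variety containing $X$, and put
\[ \delta(X)=\dim\cl X-\dim X. \]
Let $H_X$ be the abelian subvariety generated by $X-X$, so that $H_X+x$, for $x\in X$, is the smallest translate containing $X$. We say that a form \emph{vanishes on} $X$ if its pull-back to the smooth locus of $X$ is zero. Since $H_X$ is a sum of finitely many copies of $X-X$, generic smoothness shows that $\Lie H_X$ is spanned by the tangent spaces of $X$ at smooth points. Hence
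\begin{equation}\label{eq:span}
\text{an invariant $1$-form vanishes on $X$ if and only if it vanishes on $H_X$.}
\end{equation}

\subsection{Degrees}
The degree of an abelian subvariety of $E^N$ of given dimension is proportional to the covolume of its period lattice. So only finitely many abelian subvarieties have degree below a given bound. For $0\ne u\in R^N$, the image of $u:E\to E^N$ has degree at most $3\sum|u_i|^2$. For subvarieties $X_1,X_2\subset E^N$ we have
\begin{equation}\label{ineq:sum}
\deg(X_1\pm X_2)\ll\deg X_1\deg X_2.
\end{equation}
Indeed, the pull-backs of $\mathcal O(1)$ to $E^{2N}$ by the sum and by the difference are nef, and their tensor product is $\mathcal O(2)$. Thus either map multiplies the degree of $X_1\times X_2$ by at most $2^{2N}$.

\subsection{The normalized height and the arithmetic B\'ezout theorem}
As in \cite{HV}, the normalized height $h(X)\ge0$ of $X\subset E^N$ is Philippon's height of the Chow form of $X$, see \cite{Philippon}. For a point $x$ one has $|h(\{x\})-\hat h(x)|\ll1$, see \cite{Zimmer}.

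\begin{thm}[{\cite[Th\'eor\`eme 3]{Philippon}, \cite[Theorem 5.5.1]{BGS}}]\label{th:bezout}
If $X_1,X_2$ are subvarieties of $E^N$, every irreducible component $Y$ of $X_1\cap X_2$ satisfies
\[ h(Y)\ll h(X_1)\deg X_2+h(X_2)\deg X_1+\deg X_1\deg X_2. \]
\end{thm}

\subsection{Zhang's inequality}\label{subsec:zhang}
We need this inequality in two forms. Let $\mu(X)$ be the infimum of the $\theta$ such that the points with $h(\{x\})\le\theta$ are Zariski dense in $X$. By \cite[Theorem 5.2]{ZhangPositive},
\begin{equation}\label{ineq:zhang}
\mu(X)\le\frac{h(X)}{\deg X}\le(1+\dim X)\,\mu(X).
\end{equation}

The second form allows other metrics. A sequence of points of a variety is \emph{generic} if every proper closed subset contains its $n$-th term for only finitely many $n$.

\begin{thm}[{\cite[Theorem 1.10]{ZhangAdelic}}]\label{th:zhang}
Let $Z$ be a projective variety of dimension $e$ over a number field $K$, and let $\overline L$ be an ample line bundle on $Z$ with a semipositive adelic metric. For every generic sequence $(z_n)$ in $Z$, the absolute heights satisfy
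\[ \liminf_{n\to\infty}h_{\overline L}(z_n)\ge\frac{\overline L^{\,e+1}}{[K:\QQ]\,(e+1)\,L^e}. \]
\end{thm}

We spell out the case to be used. Let $Z\subset E^r$ have dimension $e\ge1$. Let $L$ be a symmetric ample line bundle on $E^r$, and $\omega$ the invariant form representing $c_1(L)$. Let $K\subset\Qbar$ be a totally imaginary number field over which $E$, its endomorphisms, $Z$ and $L$ are defined. The canonical adelic metric of $L$ is semipositive, has curvature $\omega$, induces the N\'eron-Tate height $\hat h_L$, and has non-negative self-intersection on $Z$ (see \cite{ZhangAdelic}).

Let $f$ be a smooth real function with compact support in the smooth locus of $Z(\CC)$, and suppose that $\omega+dd^cf$ is positive on that locus; here $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$. Write $f[z]$ for the mean of $f$ over the $\Gal(\Qbar/K)$-orbit of a point $z$. Multiplying the metric of $L|_Z$ by $\exp(-f)$ at the place $K\subset\CC$ preserves semipositivity. By the usual formula for a change of metric, Theorem~\ref{th:zhang} gives
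\begin{equation}\label{ineq:variation}
\liminf_{n\to\infty}\Big(\frac{[K:\QQ]}2\,\hat h_L(z_n)+f[z_n]\Big)\ \ge\
\frac{\sum_{j=0}^e\int_Zf\,\omega^{e-j}\wedge(\omega+dd^cf)^j}{(e+1)\int_Z\omega^e}.
\end{equation}
Both sides are homogeneous of degree one in $(L,f)$. So \eqref{ineq:variation} also holds for positive rational multiples of $L$.

\section{Proof of the main theorem}

We fix $V\subset E^N$ of codimension $2$ and write $D=\deg V$. Let $Y$ be a maximal $V$-torsion anomalous variety and put $H=H_Y$. The hypotheses on $V$ and $Y$ will be used through the next lemma. Its last assertion is an instance of the fact, due to Habegger and Pila \cite{HP}, that optimal subvarieties are geodesic-optimal.

\begin{lem}\label{lem:max}
We have $\delta(Y)\le1$. Every variety $X$ with $Y\subsetneq X\subset V$ satisfies $\delta(X)\ge2$ and
\begin{equation}\label{ineq:max}
\dim X-\dim Y<\dim H_X-\dim H.
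\end{equation}
\end{lem}

\begin{proof}
As $\codim V=2$, a component of $V\cap B$ satisfies the inequality in the definition exactly when its codimension in $B$ is at most $1$. Thus $\delta(Y)\le1$. If $\delta(X)\le1$, a component of $V\cap\cl X$ containing $X$ would be $V$-torsion anomalous and larger than $Y$. So $\delta(X)\ge2$. Now $X$ lies in the torsion variety $H_X+\cl Y$, and both summands are stable under $H$. Therefore
\[ \dim X+2\le\dim\cl X\le\dim H_X+(\dim Y+1)-\dim H.\qedhere \]
\end{proof}

In particular,
\begin{equation}\label{ineq:chain}
\dim Y\le\dim H\le\dim\cl Y\le\dim Y+1.
\end{equation}

\subsection{Bounded Degree}
In this subsection, invariant forms are holomorphic and defined over $\Qbar$. For a subvariety $X\subsetneq E^N$ of positive dimension and an invariant form $\eta$ of any degree, let $X_\eta$ be the set of $x\in X(\CC)$ such that $X$ is singular at $x$ or $\eta$ restricts to zero on $T_xX$.

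\begin{lem}\label{lem:cut}
If $\eta$ does not vanish on $X$, then $X_\eta$ lies in a finite union of proper subvarieties of $X$, each of degree at most $N(\deg X)^2$.
\end{lem}

\begin{proof}
Let $m=\deg X$ and $b=\codim X$, and fix a point $x_0\in X\setminus X_\eta$. There are homogeneous polynomials $P_1,\dots,P_b$ of degree $m$ which vanish on $X$ and have independent differentials on $T_{x_0}E^N$. Indeed, the hypersurfaces which are cones over $X$ cut out its tangent space at a smooth point \cite[proof of Theorem 1]{Mumford}. The cotangent bundle of $E^N$ is trivial, so along $X$ the expression
\[ \sigma=dP_1\wedge\dots\wedge dP_b\wedge\eta \]
is a tuple of sections of $\mathcal O_X(bm)$.

If the $dP_j$ are independent at $x\in X(\CC)$, then $X$ is smooth at $x$ and $T_xX$ is their common kernel. At such a point, $\sigma(x)\ne0$ if and only if $\eta$ is non-zero on $T_xX$. At all other points $\sigma$ is zero. Hence $\sigma$ vanishes on $X_\eta$ but not at $x_0$. The divisor of a non-zero entry of $\sigma$ contains $X_\eta$ and has degree $bm^2$.
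\end{proof}

\begin{propo}\label{prop:degree}
We have $\deg Y\le(ND)^{2^{N-2}}$ and $\deg H\ll D^{2^{N-1}}$.
\end{propo}

\begin{proof}
Let $X$ be a variety with $Y\subsetneq X\subset V$. We claim that there is an invariant form $\eta$, not vanishing on $X$, such that $X_\eta$ contains a Zariski dense subset of $Y$.

Let $\Omega$ be the space of invariant $1$-forms vanishing on $H$. Choose $\alpha_1,\dots,\alpha_\rho\in\Omega$, with $\rho$ maximal, such that $\alpha=\alpha_1\wedge\dots\wedge\alpha_\rho$ does not vanish on $X$. If all points of $Y$ lie in $X_\alpha$, we take $\eta=\alpha$.

Otherwise, pick $y\in Y\setminus X_\alpha$. The Zariski tangent space of $Y$ at $y$ lies in $T_yX\cap\Lie H$, so \eqref{ineq:max} gives
\[ \dim(T_yX+\Lie H)\le\dim X+\dim H-\dim Y<\dim H_X. \]
Thus some $\eta\in\Omega$ is zero on $T_yX$ but not on $\Lie H_X$. By \eqref{eq:span}, it does not vanish on $X$.

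The $\alpha_i$ are closed, and independent on $T_yX$. So there is a coordinate polydisc around $y$ in $X(\CC)$, with coordinates $t_1,\dots,t_{\dim X}$, on which $\alpha_i=dt_i$ for $i\le\rho$. By the maximality of $\rho$, on this polydisc
\[ \eta=g_1\,dt_1+\dots+g_\rho\,dt_\rho \]
with holomorphic $g_i$. Since $d\eta=0$, the $g_i$ depend only on $t_1,\dots,t_\rho$. These coordinates are constant on $Y$ near $y$, because $Y\subset H+y$ and $\alpha_i\in\Omega$. As $g_i(y)=0$, all the $g_i$ vanish on a neighbourhood of $y$ in $Y(\CC)$. That neighbourhood lies in $X_\eta$, and the claim follows.

By Lemma~\ref{lem:cut} there is now a variety $X'$ with
\[ Y\subset X'\subsetneq X,\qquad N\deg X'\le(N\deg X)^2. \]
Starting from $X=V$, we reach $Y$ in at most $N-2$ steps. This bounds $\deg Y$.

The bound for $\deg H$ follows from \eqref{ineq:sum}, because $H=Y-Y$. To see this equality, note that $Y-Y\subset H$. If $\dim(Y-Y)>\dim Y$, we conclude by \eqref{ineq:chain}. If not, then $Y-Y=Y-y$ for $y\in Y$. So $Y-y$ is closed under subtraction, and again equals $H$.
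\end{proof}

\subsection{Bounded Height}
Choose $p\in H^\perp$ with $Y\subset H+p$.

\begin{propo}\label{prop:height}
Both $\hat h(p)$ and $h(Y)/\deg H$ are $\ll D^{2N}(h(V)+D)$.
\end{propo}

\begin{proof}
Let $G\supset H$ be an abelian subvariety with $\dim G\le\dim H+1$, and let $a\in G+p$. Then $Y$ is a component of $V\cap(G+a)$, since a larger subvariety $X$ of this intersection would have $H_X\subset G$, contrary to \eqref{ineq:max}. The translates of $a$ by the torsion points of $G$ are dense in $G+a$ and have N\'eron-Tate height $\hat h(a)$. So \eqref{ineq:zhang} gives $h(G+a)\ll(\hat h(a)+1)\deg G$, and Theorem~\ref{th:bezout} yields
\begin{equation}\label{ineq:bezout}
h(Y)\ll\big(D\,\hat h(a)+h(V)+D\big)\deg G.
\end{equation}
If $p$ is a torsion point, we finish by taking $G=H$ and $a=p$.

Suppose that $p$ is not torsion. It lies in $H^\perp\cap\cl Y$, a finite union of torsion varieties of dimension $\dim\cl Y-\dim H$. By \eqref{ineq:chain}, this dimension must be $1$, and $Y=H+p$. Thus $p$ satisfies $N-1$ independent linear relations, and its coordinates span a line in $\Gamma$. Say $|p_1|$ is the largest of the $|p_i|$. Then $p_i=v_ip_1$ in $\Gamma$, with $v_i\in F$, $|v_i|\le1$ and $v_1=1$.

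Let $Q\ge1$ be an integer. By Dirichlet's theorem there are an integer $q$ and a vector $u\in R^N$ with
\[ 1\le q\le Q^{2N},\qquad u_1=q,\qquad|qv_i-u_i|\ll1/Q\quad(1\le i\le N). \]
Pick $x\in E$ with $qx=p_1$, and put $G=H+u(E)$ and $a=p-u(x)$. In $\Gamma$ we have $a_i=(v_i-u_i/q)p_1$. Together with \eqref{ineq:sum}, this shows that
\[ \hat h(a)\ll\frac{\hat h(p)}{q^2Q^2},\qquad\deg G\ll q^2\deg H. \]
On the other hand, every point of $Y=H+p$ has N\'eron-Tate height at least $\hat h(p)$, and $\deg Y=\deg H$. So \eqref{ineq:zhang} and \eqref{ineq:bezout} give
\[ \hat h(p)\ll\frac{h(Y)}{\deg H}+1\ll\frac D{Q^2}\,\hat h(p)+Q^{4N}(h(V)+D). \]
Take $Q=\lceil c_1\sqrt D\,\rceil$ with a sufficiently large effective $c_1=c_1(E,N)$. The term $D\hat h(p)/Q^2$ is then absorbed by the left-hand side, and we get the bound for $\hat h(p)$. Substituting it back bounds $h(Y)/\deg H$.
\end{proof}

\subsection{Finiteness}
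We first show that the argument of \cite{SUZ} survives a passage to coefficients in $F$. For a finite family $\Lambda$ of vectors in $F^r$, put
\[ h_\Lambda(z)=\sum_{\lambda\in\Lambda}|\lambda(z)|^2,\qquad
\omega_\Lambda=\kappa\sum_{\lambda\in\Lambda}\sqrt{-1}\,d\lambda\wedge\overline{d\lambda}, \]
where $\kappa>0$ is such that $\kappa\sqrt{-1}\,dw\wedge d\bar w$ represents $c_1(\mathcal O(1))$ on $E$. Means $f[z]$ are taken as in Subsection~\ref{subsec:zhang}, over a fixed totally imaginary field $K$ of definition for $E$, its endomorphisms and the variety $Z$ in question.

\begin{lem}\label{lem:equi}
Let $Z\subset E^r$ have dimension $e\ge1$, and let $(z_n)$ be a generic sequence in $Z$ with $\hat h(z_n)$ bounded and $h_\Lambda(z_n)\to0$. Suppose that $\omega_\Lambda$ is positive on a non-empty open subset $\Delta$ of the smooth locus of $Z(\CC)$. Then every smooth real function $f$ with compact support in $\Delta$ satisfies
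\[ \lim_{n\to\infty}f[z_n]=\frac{\int_Zf\,\omega_\Lambda^e}{\int_Z\omega_\Lambda^e}. \]
\end{lem}

\begin{proof}
The denominator is positive, since $\omega_\Lambda$ is semipositive everywhere and positive on $\Delta$. Call the quotient $I(f)$. Let $\epsilon>0$ be so small that $\omega_\Lambda+\epsilon\,dd^cf$ is positive on the support of $f$.

Append $r$ zero vectors to $\Lambda$, and approximate the result by families $\Lambda'$ in $(R\otimes\QQ)^r$ which span $F^r$. If $m$ is a common denominator for $\Lambda'$, then $m\Lambda'$ is a homomorphism with finite kernel from $E^r$ to a power of $E$. The class $L=m^{-2}(m\Lambda')^*\mathcal O(1)$ is therefore symmetric and ample, with N\'eron-Tate height $h_{\Lambda'}$ and invariant form $\omega_{\Lambda'}$. For $\Lambda'$ close to $\Lambda$, the form $\omega_{\Lambda'}+\epsilon\,dd^cf$ is positive on the support of $f$, by compactness. Elsewhere it equals the positive form $\omega_{\Lambda'}$. So \eqref{ineq:variation} applies to $L$ and $\epsilon f$.

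Now let $\Lambda'\to\Lambda$, keeping $\epsilon$ fixed. The integrals in \eqref{ineq:variation} are polynomials in the coefficients of $\omega_{\Lambda'}$. Moreover $h_{\Lambda'}(z_n)\to h_\Lambda(z_n)$ uniformly in $n$, because $\hat h(z_n)$ is bounded. Hence \eqref{ineq:variation} holds for $h_\Lambda$, $\omega_\Lambda$ and $\epsilon f$. Dividing by $\epsilon$, we find
\[ \liminf_{n\to\infty}f[z_n]\ge I(f)+O(\epsilon). \]
Let $\epsilon\to0$, and then replace $f$ by $-f$.
\end{proof}

The next statement is a special case of Viada's non-density theorem \cite{Viada}, which we prove directly. For $k=0$ it is the Manin-Mumford Conjecture for $E^r$.

\begin{propo}\label{prop:dense}
Let $k\in\{0,1\}$. If a subvariety $Z\subset E^r$ contains a generic sequence $(z_n)$ with $\hat h(z_n)$ bounded and $\dim\cl{z_n}\le k$, then $\delta(Z)\le k$.
\end{propo}

\begin{proof}
After a torsion translation, $\cl Z$ is an abelian subvariety. Let $S$ be the identity component of the stabilizer of $Z$. We replace $Z$ and the $z_n$ by their images under $\cl Z\to\cl Z/S$, followed by an isogeny onto a power of $E$. This preserves $\delta(Z)$ and the hypotheses. So we may assume that $\cl Z=E^r$ and that $Z$ has finite stabilizer. Put $e=\dim Z$, and suppose for a contradiction that $r-k>e$.

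Each $z_n$ is annihilated in $\Gamma$ by $r-k$ orthonormal vectors of $F^r$. Along a subsequence these frames converge, and the limit spans a subspace $U\subset F^r$ of dimension $r-k$. Since $\hat h(z_n)$ is bounded,
\begin{equation}\label{eq:small}
\lambda(z_n)\to0\quad\text{for all }\lambda\in U.
\end{equation}
The common kernel in $\CC^r$ of the forms $d\lambda$, for $\lambda\in U$, has dimension $k\le1$. It meets $T_zZ$ trivially for some smooth point $z$. For otherwise a non-zero invariant vector field would be tangent to $Z$, and its flow would make the stabilizer infinite. So we can choose $\lambda_1,\dots,\lambda_e\in U$ whose differentials are a basis of the cotangent bundle of $Z$ on a small polydisc $\Delta$ around $z$. As $\dim U>e$, there is $\lambda_0\in U$ outside their span. On $\Delta$ we write
\[ d\lambda_0=g_1\,d\lambda_1+\dots+g_e\,d\lambda_e \]
with holomorphic $g_i$.

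We claim that the $g_i$ are constant; here we may assume $e\ge1$. Consider the families $\Lambda_1=(\lambda_1,\dots,\lambda_e)$ and $\Lambda_0=(\lambda_0,\lambda_1,\dots,\lambda_e)$. The matrix $(\delta_{ij}+g_i\bar g_j)$ has determinant $1+\sum|g_i|^2$, so on $\Delta$
\[ \omega_{\Lambda_0}^e=\big(1+|g_1|^2+\dots+|g_e|^2\big)\,\omega_{\Lambda_1}^e. \]
By \eqref{eq:small}, Lemma~\ref{lem:equi} applies to both families, with the same sequence. The two volume forms are therefore proportional on $\Delta$, which means that $\sum|g_i|^2$ is constant. Applying $\partial\bar\partial$ gives $\sum dg_i\wedge\overline{dg_i}=0$. Hence every $dg_i$ is zero, as claimed.

The invariant form $d\lambda_0-\sum g_i\,d\lambda_i$ thus vanishes on $\Delta$, hence on $Z$, and by \eqref{eq:span} on $H_Z$. If $\phi_1,\dots,\phi_s$ are equations of $H_Z$, we obtain an identity
\[ \lambda_0-\sum g_i\lambda_i=\sum c_j\phi_j \]
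in $\CC^r$. Taking real parts when $F=\RR$, we may assume that all $g_i$ and $c_j$ lie in $F$. The left-hand side is then a non-zero vector of $U$, so some $c_j$ is non-zero. Each $\phi_j$ has a constant value $a_j\in E$ on $Z$, and \eqref{eq:small} gives $\sum c_ja_j=0$ in $\Gamma$. Since $\RR$ is flat over $\ZZ$, there is also a non-trivial relation $\sum b_ja_j=0$ in $E$ with $b_j\in R$. The non-zero homomorphism $\sum b_j\phi_j$ then vanishes on $Z$, which contradicts $\cl Z=E^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The bound for $h(Y)$ follows from Propositions~\ref{prop:degree} and~\ref{prop:height}.

Suppose that there are infinitely many distinct maximal $V$-torsion anomalous varieties $Y_n$. By Proposition~\ref{prop:degree} we may assume that $H=H_{Y_n}$ does not depend on $n$. We may assume the same of $k=\dim\cl{Y_n}-\dim H$, which is $0$ or $1$ by \eqref{ineq:chain}. Let $X$ be a minimal closed subset of $V$ containing infinitely many $Y_n$, and discard the other $Y_n$. Then $X$ is irreducible, and every proper closed subset of $X$ contains only finitely many $Y_n$.

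Let $\phi:E^N\to E^r$ be given by equations of $H$, and put $Z=\phi(X)$. Each $\phi(Y_n)$ is a point $z_n$, and the sequence $(z_n)$ is generic in $Z$ by the choice of $X$. It has bounded height, by the bound for $\hat h(p)$ in Proposition~\ref{prop:height}. Moreover $z_n$ lies in the torsion variety $\phi(\cl{Y_n})$, of dimension $k$. So $\dim\cl Z\le\dim Z+k$ by Proposition~\ref{prop:dense}.

For large $n$ we have $Y_n\subsetneq X$, and the fibre of $X\to Z$ over $z_n$ has dimension $\dim X-\dim Z$. This fibre contains $Y_n$. Therefore
\begin{align*}
\dim\cl X&\le\dim\cl Z+\dim H\le\dim Z+\dim\cl{Y_n}\\
&\le\dim Z+\dim Y_n+1\le\dim X+1.
\end{align*}
This contradicts Lemma~\ref{lem:max}.
\end{proof}

\end{document}
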